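# Nested thresholds give tight online algorithms for symmetric norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(\log m)$-competitive algorithm for online load balancing on $m$ machines under any monotone symmetric norm. We obtain the same ratio for adversarial bandits with knapsacks. Both results improve $O(\log^2 m)$ and match known lower bounds, settling a question of Kesselheim, Molinaro and Singla. We also determine, up to a constant factor, the competitive ratio of online facility location for every symmetric norm. Finally, we show that symmetry cannot be dropped: for general monotone norms, load balancing, covering, packing and facility location all have polynomial lower bounds, even for randomized algorithms.

## 1. Introduction

A norm is *monotone* if $0\le x\le y$ implies $\|x\|\le\|y\|$. We call it *symmetric* if it is monotone and invariant under permuting coordinates. The norm is always known in advance.

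### Load balancing

In *online generalized load balancing*, jobs arrive one at a time. Each job offers a finite set of vectors in $\mathbb R^m_+$, and the algorithm irrevocably picks one. The goal is to minimize the norm of the sum of the chosen vectors. Unrelated-machine scheduling and online routing are special cases.

For $\ell_\infty$ the optimal ratio is $\Theta(\log m)$, and the lower bound holds for randomized algorithms [ANR, AAFPW]. For arbitrary symmetric norms, Kesselheim, Molinaro and Singla [KMS23] proved $O(\log^2m)$, both for this problem and for bandits with knapsacks. They left the tight ratios of both problems open [KMS23, §6]. Supermodular approximation [KMS24] and, in the fractional setting, posterior matching [KMPS26] give $O(\log m)$ for Orlicz norms. Both still give $O(\log^2 m)$ for general symmetric norms.

Throughout, $L=\lfloor\log_2m\rfloor+1$.

**Theorem 1.** For every symmetric norm on $\mathbb R^m$, online generalized load balancing has a deterministic polynomial-time $20L$-competitive algorithm. It evaluates the norm at only $L$ vectors.

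### Bandits with knapsacks

There are $T$ rounds and $N$ actions. In round $t$, action $a$ has reward $r_t(a)\in[0,1]$ and cost $c_t(a)\in[0,1]^m$, fixed in advance by an adversary. One action is null, with zero reward and zero cost. The learner sees only the reward and cost of the action it plays. Its total cost must have norm at most $b$.

The benchmark is
$$\mathrm{OPT}=\max\Big\{\sum_{t\le\tau}r_t(\mu)\;:\;\Big\|\sum_{t\le\tau}c_t(\mu)\Big\|\le b\Big\},$$
where $\tau\le T$, $\mu$ is a distribution on actions, and $r_t(\mu),c_t(\mu)$ are expectations. As in [KMS23], the learner is given $\mathrm{OPT}$. An $\Omega(\log m)$ lower bound is known for $\ell_\infty$ [KS].

**Theorem 2.** Let the norm be symmetric, let $u=\|\mathbf 1\|$, and suppose $b\ge32(L+1)u$. There is an algorithm that always respects the budget and, with probability at least $1-\delta$, earns at least
$$\frac{\mathrm{OPT}}{64(L+1)}-\Big(1+\frac{u\cdot\mathrm{OPT}}{4(L+1)b}\Big)\cdot O\Big(\sqrt{TN\log(N/\delta)}\Big).$$

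### Facility location

A metric space contains finitely many sites $z$ with opening costs $f(z)>0$, and $n$ clients arrive online. After each arrival the algorithm may open sites. Client $i$ then incurs its distance $d_i$ to the nearest open site. The objective is the total opening cost plus $\|(d_1,\dots,d_n)\|$.

For a symmetric norm, let $\rho=\|\mathbf 1\|/\|e_1\|$. Patton, Russo and Singla [PRS] gave a randomized $O(\log\rho)$-competitive algorithm. They also proved a lower bound of $\Omega(\log\rho/\log\log\rho)$ for every symmetric norm [PRS, Theorem B.2]. For $\ell_1$, Fotakis [F] had shown that this smaller bound is the correct one. We show it is correct for every symmetric norm.

**Theorem 3.** For every symmetric norm, online facility location with non-uniform opening costs has a deterministic $O(\log\rho/\log\log\rho)$-competitive algorithm. (Read this as $O(1)$ for bounded $\rho$.) It runs in polynomial time given a value oracle for the norm.

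### General monotone norms

In *online covering*, constraints $\langle a,x\rangle\ge1$ with $a\ge0$ arrive, $x\ge 0$ may only increase, and we minimize $\|x\|$. In *online packing*, nonnegative columns of $A$ arrive together with their values. We irrevocably set each new variable $x_t\ge0$, and we maximize total value subject to a bound on $\|Ax\|$.

Nagarajan and Shen [NS] asked for the competitive ratio of covering under general norms. Kesselheim, Molinaro and Singla [KMS24] asked whether packing admits a ratio polylogarithmic in the dimension, the number of items and the width. They showed that supermodular approximation cannot achieve this, and asked for another approach. We show that no approach can.

**Theorem 4.** For every $m$ there is a monotone norm on $\mathbb R^m$ for which online load balancing, covering and packing each have competitive ratio $\Omega(m^{1/3})$. This holds for randomized fractional algorithms, on instances with $0/1$ matrices, unit item values and at most $m$ arrivals. For every $n$ there is a monotone norm for which randomized online facility location has ratio $\Omega((n/\log n)^{1/4})$, even on a uniform metric with uniform opening costs.

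### The idea

Our approach has a parallel in the offline $k$-clustering algorithm of Pulyassary and Swamy [PS]. Write $\mathrm{Top}_\ell(x)$ for the sum of the $\ell$ largest coordinates of $x$. Following [CS], they control a symmetric norm through the proxies $\sum_i(x_i-t_\ell)^+$ for $\mathrm{Top}_\ell$, at geometrically spaced $\ell$. Treating each $\ell$ separately would lose a logarithmic factor. They avoid this loss because the sets attached to different thresholds, the *cores* of the optimal clusters, are nested. Work done for one threshold therefore counts for others.

A similar nesting appears in our online algorithms, without their sampling step.

- In load balancing we stack the thresholds. The error in each proxy is then paid for by the slice of load just below its threshold, so each scale loses only an additive $O(\mathrm{OPT})$.
- In facility location we hit the cores at a sparse sequence of radii. Each hit also serves the larger radii that we skip.

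## 2. A separable potential for every symmetric norm

Fix a symmetric norm on $\mathbb R^m$. Let $\varphi(\ell)$ be the norm of the indicator vector of $\ell$ coordinates, and write $y(A)=\sum_{i\in A}y_i$. All vectors in Sections 2–5 are nonnegative.

**Lemma 5.** The function $\varphi(\ell)$ is nondecreasing and $\varphi(\ell)/\ell$ is nonincreasing. For all $\ell\in[m]$ and $A\subseteq[m]$,
$$y(A)\le\|y\|\cdot\frac{\max\{|A|,\ell\}}{\varphi(\ell)},\tag{1}$$
$$\|y\|\le\varphi(\ell)\cdot\max\{\|y\|_\infty,\ \|y\|_1/\ell\}.\tag{2}$$

*Proof.* Monotonicity of the norm shows that $\varphi$ is nondecreasing. Restrict $y$ to a nonempty set $A$ and average over all permutations of $A$. Neither operation increases the norm, so
$$\frac{y(A)}{|A|}\,\varphi(|A|)\le\|y\|.$$
Taking $y$ to be the indicator of a subset of $A$ shows that $\varphi(\ell)/\ell$ is nonincreasing. For (1), enlarge $A$ to size $\ell$ if it is smaller, and use $\varphi(|A|)\ge\varphi(\ell)$. For (2), note that $\{y\in[0,1]^m:\|y\|_1\le\ell\}$ is the convex hull of the indicators of sets of size at most $\ell$. ∎

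Fix a scale $B>0$. For $j=1,\dots,L$ put
$$\ell_j=2^{L-j},\qquad p_j=\frac{\varphi(\ell_j)}{\ell_j},\qquad w_j=\frac{3B}{\varphi(\ell_j)},\qquad t_j=w_1+\dots+w_j,$$
and put $t_0=0$. By Lemma 5, $p_j\le p_{j+1}\le2p_j$. Define
$$\Phi(x)=p_1\|x\|_1+\sum_{j<L}(p_{j+1}-p_j)\sum_{i=1}^m(x_i-t_j)^+.\tag{3}$$
Thus $\Phi(x)=\sum_iG(x_i)$ for a convex nondecreasing function $G$ with $G(0)=0$. In particular,
$$\Phi(x+v)-\Phi(x)\le\Phi(x'+v)-\Phi(x')\qquad\text{whenever }x\le x'.\tag{4}$$

Cut $x$ into horizontal slices:
$$x^{(j)}_i=(x_i-t_{j-1})^+-(x_i-t_j)^+\quad(j<L),\qquad x^{(L)}_i=(x_i-t_{L-1})^+.$$
Then $x=\sum_jx^{(j)}$, and summation by parts gives
$$\Phi(x)=\sum_{j=1}^Lp_j\|x^{(j)}\|_1.\tag{5}$$

**Lemma 6.** For every $x$, and every $y$ with $\|y\|\le B$:

(a) $\|x\|\le\Phi(x)+3(L-1)B$;

(b) $\Phi(x+y)-\Phi(x)\le\frac12\Phi(x)+(L+1)B$.

*Proof.* (a) For $j<L$, the entries of $x^{(j)}$ are at most $w_j$. So (2) with $\ell=\ell_j$ gives $\|x^{(j)}\|\le3B+p_j\|x^{(j)}\|_1$. Since $\ell_L=1$, we also have $\|x^{(L)}\|\le p_L\|x^{(L)}\|_1$. Now use the triangle inequality and (5).

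(b) For $j<L$ let $A_j=\{i:x_i+y_i>t_j\}$. Adding $y$ increases $\sum_i(x_i-t_j)^+$ by at most $y(A_j)$. Since $0\le p_{j+1}-p_j\le p_j$, (3) gives
$$\Phi(x+y)-\Phi(x)\le p_1\|y\|_1+\sum_{j<L}p_j\,y(A_j).$$
By (1), $p_1\|y\|_1\le Bm/\ell_1\le2B$. By (5), it remains to prove
$$p_j\,y(A_j)\le B+\tfrac12p_j\|x^{(j)}\|_1\qquad(j<L).\tag{6}$$

If $|A_j|\le\ell_j$, then (1) gives $p_j\,y(A_j)\le B$.

Suppose $|A_j|>\ell_j$. Every $i\in A_j$ satisfies $x_i^{(j)}+y_i\ge w_j$. Indeed, if $x_i\ge t_j$ then $x_i^{(j)}=w_j$, and otherwise $x_i^{(j)}\ge x_i-t_{j-1}>w_j-y_i$. Hence, by (1),
$$y(A_j)\le\frac{B|A_j|}{\varphi(\ell_j)}=\frac{w_j|A_j|}3\le\frac{\|x^{(j)}\|_1+y(A_j)}3.$$
So $y(A_j)\le\frac12\|x^{(j)}\|_1$, which proves (6). ∎

## 3. Load balancing: proof of Theorem 1

For each job, *Greedy* picks an option that minimizes the increase in $\Phi$. Suppose the jobs have an assignment $y_1,\dots,y_T$ with $\|\sum_ty_t\|\le B$. Write $Y_t=y_1+\dots+y_t$, and let $X_t$ be Greedy's load vector after $t$ jobs. The standard telescoping argument (as in [AAFPW, KMS24]) gives
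$$\begin{aligned}\Phi(X_T)&\le\sum_t\big[\Phi(X_{t-1}+y_t)-\Phi(X_{t-1})\big]\\&\le\sum_t\big[\Phi(X_T+Y_t)-\Phi(X_T+Y_{t-1})\big]\\&=\Phi(X_T+Y_T)-\Phi(X_T)\\&\le\tfrac12\Phi(X_T)+(L+1)B.\end{aligned}$$
The three inequalities use the greedy choice, (4), and Lemma 6(b). Therefore
$$\Phi(X_T)\le2(L+1)B.\tag{7}$$

We find $B$ by doubling. A job that offers the zero vector takes it and is ignored. At the first other job, set $B=\varphi(1)\min_v\|v\|_\infty$, where $v$ ranges over its options. Then $0<B\le\mathrm{OPT}$.

Run Greedy in phases, counting only the load assigned in the current phase. If the greedy choice for a job would violate (7), do not make it. Instead double $B$, start a new phase, and retry the job.

A violation shows that $\mathrm{OPT}>B$, since the optimal assignment restricted to any subset of jobs has norm at most $\mathrm{OPT}$. So the last value of $B$ is at most $2\,\mathrm{OPT}$, and all values of $B$ sum to at most $4\,\mathrm{OPT}$. By (7) and Lemma 6(a), the load of a phase has norm at most $5LB$. The total load therefore has norm at most $20L\cdot\mathrm{OPT}$.

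The algorithm uses the norm only through $\varphi(\ell_1),\dots,\varphi(\ell_L)$. ∎

Because $\Phi$ is separable, the greedy step for online routing is a shortest-path computation, even though there may be exponentially many options.

## 4. Bandits with knapsacks: proof of Theorem 2

We use the Lagrangian approach of [ISSS, KS, KMS23] with the potential $\Phi$. We need the following guarantee for the algorithm Exp3.P [ACFS; BC, §3.2]. Suppose the payoffs lie in a known interval of length $D$, and the payoffs of each round may depend on earlier rounds. Then, with probability at least $1-\delta$, its total payoff over $T$ rounds is at least that of every fixed action minus $DR$, where $R=O(\sqrt{TN\log(N/\delta)})$.

**Algorithm.** Set
$$\varepsilon=\frac1{32(L+1)},\qquad B=2\varepsilon b,\qquad\eta=\frac{8\varepsilon\,\mathrm{OPT}}b.$$
Then $u\le\varepsilon b$ and $(L+1)B=b/16$. Maintain a vector $X_t$, with $X_0=0$. The *charge* of action $a$ in round $t$ is
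$$q_t(a)=\min\big\{u,\ \Phi(X_{t-1}+c_t(a))-\Phi(X_{t-1})\big\}.$$
Choose $a_t$ by running Exp3.P on the payoffs $r_t(a)-\eta q_t(a)\in[-\eta u,1]$. If $q_t(a_t)<u$, set $X_t=X_{t-1}+c_t(a_t)$. Otherwise set $X_t=X_{t-1}$. Let $Q_t=\sum_{s\le t}q_s(a_s)$. Once $Q_t>b/4$, stop and play null in all remaining rounds.

**Budget.** The rounds added to $X_t$ have total charge $\Phi(X_t)$. Every other round has charge $u$ and a cost of norm at most $u$. So $\Phi(X_t)\le Q_t$, and by Lemma 6(a) the total cost has norm at most
$$Q_t+3(L-1)B\le b/4+u+3b/16\le b.$$

**Reward.** Let $(\mu,\tau)$ attain $\mathrm{OPT}$. Let $s$ be the smaller of $\tau$ and the last round in which Exp3.P is run. Put $y=\varepsilon\sum_{t\le s}c_t(\mu)$, so that $\|\mathbf 1+y\|\le B$.

Let $\gamma_i$ be the right derivative of $G$ at $(X_s)_i+1$. By convexity, $q_t(a)\le\langle\gamma,c_t(a)\rangle$ for all $t\le s$ and all $a$. Convexity, monotonicity and Lemma 6(b) now give
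$$\begin{aligned}\varepsilon\sum_{t\le s}q_t(\mu)\le\langle\gamma,y\rangle&\le\Phi(X_s+\mathbf 1+y)-\Phi(X_s+\mathbf 1)\\&\le\Phi(X_s+\mathbf 1+y)-\Phi(X_s)\le\frac{Q_s}2+\frac b{16}.\end{aligned}$$

Apply the regret bound with all payoffs after round $s$ replaced by zero. This is legitimate because the event $t>s$ is determined before round $t$, and the replacement does not affect the first $s$ rounds. Compare with the mixture that plays $\mu$ with probability $\varepsilon$ and null otherwise. With probability at least $1-\delta$,
$$\sum_{t\le s}r_t(a_t)\ge\varepsilon\sum_{t\le s}r_t(\mu)+\eta\Big(\frac{Q_s}2-\frac b{16}\Big)-(1+\eta u)R.$$

If $s=\tau$, the first two terms on the right sum to at least $\varepsilon\,\mathrm{OPT}-\eta b/16=\varepsilon\,\mathrm{OPT}/2$. If $s<\tau$, then $Q_s>b/4$, and they sum to at least $\eta b/16=\varepsilon\,\mathrm{OPT}/2$. Substituting the values of $\varepsilon$ and $\eta$ proves the theorem. ∎

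## 5. Facility location: proof of Theorem 3

Here the norm is on $\mathbb R^n$. Rescale the norm and the metric so that $\varphi(1)=1$ and $\varphi(n)=\rho$. Let $B$ be a guess for $\mathrm{OPT}$. We use Ky Fan's dominance theorem [Bh, Chapter IV]: if $\mathrm{Top}_\ell(x)\le\mathrm{Top}_\ell(y)$ for all $\ell$, then $\|x\|\le\|y\|$ for every symmetric norm.

### 5.1 Hitting the cores at one radius

The procedure $\mathrm{Guard}(r,\theta)$ has a radius $r>0$ and an integer allowance $\theta\ge0$. Like Fotakis's algorithm, it opens a site when enough poorly served clients have gathered in a small ball. It handles a client $x$ as follows.

1. If $x$ is within $5r$ of a site opened by this guard, do nothing.
2. Otherwise *mark* $x$. Let $s$ be the number of clients marked by this guard within distance $2r$ of $x$, including $x$. Let $z$ be a cheapest site within distance $r$ of $x$.
3. If $z$ exists and $Bs\ge\theta f(z)$, open $z$ and call $x$ a *trigger*. Otherwise call $x$ *missed*.

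The guard *fails*, without executing the step, if the step would raise its opening cost above $3B$ or its number of missed clients above $2\theta$. Every client that it handles and does not miss is within $5r$ of an open site.

**Lemma 7.** Suppose a set $F^*$ of sites costs at most $B$, and at most $\theta$ clients are farther than $r$ from $F^*$. Then $\mathrm{Guard}(r,\theta)$ does not fail.

*Proof.* Run the guard without its failure rule. Assign each client to a nearest site of $F^*$. The *core* of $o\in F^*$ consists of the clients assigned to $o$ that are within distance $r$ of it. For a client in this core, $z$ exists and $f(z)\le f(o)$.

Once a core contains a trigger, all its clients are within $3r$ of the site opened. So each core contains at most one trigger, and core triggers cost at most $B$ in total.

If $s\ge1$ clients of the core of $o$ are missed, the last of them has at least $s$ marked clients within distance $2r$. Hence $Bs<\theta f(o)$. Summing over $o$, at most $\theta$ core clients are missed. At most $\theta$ clients lie outside the cores. So at most $2\theta$ marked clients are not core triggers, and in particular at most $2\theta$ are missed.

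If $\theta=0$, all triggers are core triggers and we are done. Otherwise, note that any two triggers are more than $4r$ apart, so their balls of radius $2r$ are disjoint. Charge each non-core trigger to the marked clients in its ball, at $B/\theta$ per client. None of these clients is a core trigger. So non-core triggers cost at most $2B$ in total. ∎

### 5.2 Choosing the allowances

Set
$$\Lambda=\max\{8,\log_2\rho\},\qquad\lambda=\Lambda^{1/3},\qquad h=\lceil\Lambda/\log_2\lambda\rceil,\qquad K=\lceil\sqrt h\,\rceil,$$
and let $r_a=B\lambda^{-a}$ for $a=0,\dots,h$. Then $\lambda\ge2$ and $\rho\,r_h\le B$.

Offline, one can try all threshold vectors, as in [PS]. Online, we need a single vector that is adequate at almost every radius.

Let $\Gamma$ consist of $0$, $n$, and the powers of two $1,2,4,\dots$ below $n$. A *profile* is a nondecreasing vector $\pi\in\Gamma^h$. There are at most $2^{h+|\Gamma|}=O(n^2)$ profiles. For $\pi\in\{0,\dots,n\}^h$ define $S(\pi)\in\mathbb R^n$ by
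$$S(\pi)_i=\max\big(\{r_a:1\le a\le h,\ \pi_a\ge i\}\cup\{0\}\big).$$
Call a profile *plausible* if $\|S(\pi)\|\le2B$.

The *profile of a vector* $y$ is obtained by rounding each count $|\{i:y_i>r_a\}|$ up to $\Gamma$. If $\|y\|\le B$, this profile $\pi$ is plausible. Indeed, rounding at most doubles each count, so $S(\pi)_i$ is at most the $\lceil i/2\rceil$-th largest entry of $y$. The odd coordinates of $S(\pi)$ therefore have norm at most $B$, and so do the even coordinates.

**Lemma 8.** One can compute in polynomial time a vector $\theta\in\{0,\dots,n\}^h$ such that $\|S(\theta)\|\le4KB$ and every plausible $\pi$ has $\pi_a>\theta_a$ for at most $2K$ indices $a$.

*Proof.* We adapt the stable-lottery argument from committee selection [CJMW]. Consider a zero-sum game in which the maximizer picks a plausible $\pi$ and the minimizer picks a profile $\xi$ with $\|S(\xi)\|\le2KB$. The payoff is $|\{a:\pi_a>\xi_a\}|$.

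Given a mixed strategy of the maximizer, draw $K$ independent samples from it and let $\xi$ be their coordinatewise maximum. This is a legal move, since $S(\xi)$ is at most the sum of the $K$ corresponding vectors $S(\cdot)$. By symmetry, one further independent sample exceeds $\xi$ in a given coordinate with probability at most $1/(K+1)$. So the game has value at most $h/(K+1)\le K$.

By the minimax theorem, there is a random legal $\xi$ with
$$\sum_a\Pr[\pi_a>\xi_a]\le K\qquad\text{for every plausible }\pi.$$
Its distribution is found by a linear program of polynomial size.

Let $\theta_a$ be the largest integer with $\Pr[\xi_a\ge\theta_a]\ge1/2$. If $\pi_a>\theta_a$, then $\Pr[\pi_a>\xi_a]>1/2$. This can happen for at most $2K$ indices.

If $\theta_a\ge i$, then $S(\xi)_i\ge r_a$ with probability at least $1/2$. So $S(\theta)\le2\,\mathbb E\,S(\xi)$ coordinatewise, and convexity gives $\|S(\theta)\|\le4KB$. ∎

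Let $M_a$ be the maximum of $\pi_a$ over plausible $\pi$. Then $r_a\varphi(M_a)\le2B$, where $\varphi(0)=0$. Put $\theta_0=M_0=0$.

### 5.3 The algorithm

In a phase with guess $B$, pass each client to $\mathrm{Guard}(r_a,\theta_a)$ for every $a=0,\dots,h$. Open every site that a guard opens. If the guard at index $a$ fails, replace it by a fresh $\mathrm{Guard}(r_a,M_a)$, which starts with the current client.

If a replacement fails, or more than $2K$ replacements are needed, double $B$ and start a new phase with the current client. The first guess is $\min_z\big(f(z)+d(x_1,z)\big)$, where $x_1$ is the first client. It is positive and at most $\mathrm{OPT}$.

**A phase with $B\ge\mathrm{OPT}$ is the last.** The optimal distance vector has a plausible profile $\pi$, and none of its entries exceeds $r_0=B$. By Lemma 7, an original guard can fail only if $a\ge1$ and $\pi_a>\theta_a$, and no replacement can fail. By Lemma 8, at most $2K$ replacements are needed. Hence all the guesses sum to at most $4\,\mathrm{OPT}$.

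**Cost of a phase.** There are at most $2(h+1)$ guards, so the opening cost is at most $6(h+1)B$.

No client is missed at index $0$. If a client is missed at some index, attribute it to the guard that missed it at the smallest such index $a$. Its distance is at most $5r_{a-1}=5\lambda r_a$. Split the clients served in the phase into three groups.

* *Never missed.* These have distances at most $5r_h$, so they contribute norm at most $5r_h\rho\le5B$.
* *Attributed to replacements.* The replacement at index $a$ misses at most $2M_a$ clients. They contribute at most $10\lambda r_a\varphi(M_a)\le20\lambda B$. All replacements together contribute at most $40\lambda KB$.
* *Attributed to original guards.* Let $v$ be their distance vector. Since $\lambda\ge2$, we have $\sum_{a:\theta_a\ge i}r_a\le2S(\theta)_i$ for each $i\in[n]$. So for every $\ell$,
$$\mathrm{Top}_\ell(v)\le5\lambda\sum_{a}r_a\min\{\ell,2\theta_a\}\le10\lambda\sum_{i\le\ell}\ \sum_{a:\theta_a\ge i}r_a\le20\lambda\,\mathrm{Top}_\ell(S(\theta)).$$
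By Ky Fan's theorem and Lemma 8, $\|v\|\le80\lambda KB$.

A phase therefore costs $O(h+\lambda K)B$. We have $h=O(\Lambda/\log\Lambda)$ and $\lambda K=O(\Lambda^{5/6})$. Summing over phases with the triangle inequality gives the ratio $O(\Lambda/\log\Lambda)$. ∎

## 6. General monotone norms: proof of Theorem 4

The adversary follows a random path in a tree of depth $k$, as in lower bounds for mixed packing and covering [ABFP]. Giving each node its own coordinates would need dimension exponential in $k$. We instead hash the nodes into polynomially many coordinates. Qiu's lower bounds for Stein's inequality in iterated $L_p(L_q)$ spaces [Q] suggested that a polynomial gap should exist, but we do not use them.

### 6.1 The norm

Let $k,q\ge2$ and $J=k\lceil\log_2q\rceil$. The coordinates are the tuples
$$(r,j,v,c)\in[k]\times[J]\times[k]\times[q],$$
and $r$ is called the *round*. For each $r\in[k]$, each string $s\in[q]^{r-1}$ and each $j\in[J]$, we will choose a value $g(s,j)\in[k]$. Put
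$$E(s,c)=\{(r,j,g(s,j),c):j\in[J]\}.$$
For $\sigma\in[q]^k$, let $\sigma_{<r}$ be its prefix of length $r-1$, and define
$$W_\sigma=\bigcup_{r}E(\sigma_{<r},\sigma_r),\qquad Y_\sigma=\bigcup_r\ \bigcup_{c\ne\sigma_r}E(\sigma_{<r},c).$$

**Lemma 9.** There is a choice of $g$ such that $|W_\tau\cap Y_\sigma|\le5J$ for all $\sigma,\tau\in[q]^k$.

*Proof.* Choose all values of $g$ independently and uniformly. If $\sigma=\tau$, the intersection is empty. Otherwise let $r_0$ be the first position where they differ. Rounds before $r_0$ contribute nothing, and round $r_0$ contributes $J$.

For $r>r_0$ the prefixes differ, and a common coordinate with indices $(r,j)$ requires $g(\sigma_{<r},j)=g(\tau_{<r},j)$. These are at most $kJ$ independent events, each of probability $1/k$. Each contributes at most one coordinate. The number $Z$ of events that occur satisfies $\mathbb E\,e^Z\le e^{(e-1)J}$, so
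$$\Pr[Z>4J]\le e^{(e-5)J}<4^{-J}.$$
There are at most $q^{2k}\le4^J$ pairs $(\sigma,\tau)$, and a union bound finishes the proof. ∎

Fix such a $g$ and define the monotone norm
$$\|x\|=\max\Big\{\|x\|_\infty,\ \max_\tau\sum_{i\in W_\tau}|x_i|\Big\}.$$
By Lemma 9, $\|\mathbf 1_{Y_\sigma}\|\le5J$ for every $\sigma$.

### 6.2 The instances

Draw $\sigma$ uniformly from $[q]^k$. The *active* coordinates of round $r$ are $\bigcup_cE(\sigma_{<r},c)$. In each instance below, the input through round $r$ depends only on $\sigma_{<r}$. So the algorithm's decisions through round $r$ are independent of $\sigma_r$. Each active coordinate lies in $W_\sigma$ for exactly one value of $\sigma_r$. This gives:

$(*)$ In expectation, a $1/q$ fraction of the mass that the algorithm has placed on the active coordinates of round $r$, by the end of that round, lies in $W_\sigma$.

For the first three problems take $q=2$. Then $J=k$ and the dimension is $2k^3$.

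**Load balancing.** In round $r$, for each $j\in[J]$, a unit job arrives. It may use either of the two machines $(r,j,g(\sigma_{<r},j),c)$, $c\in\{1,2\}$. The load vector $\mathbf 1_{Y_\sigma}$ is feasible, so $\mathrm{OPT}\le5J$. By $(*)$, the algorithm's expected load on $W_\sigma$ is $kJ/2$. The ratio is at least $k/10$.

**Covering.** Replace each job by the constraint that its two coordinates sum to at least $1$. Variables never decrease, so the same bounds hold.

**Packing.** The constraint is $\|Ax\|\le5J$. In round $r$, two items of value $1$ arrive, with columns $\mathbf 1_{E(\sigma_{<r},1)}$ and $\mathbf 1_{E(\sigma_{<r},2)}$. Taking the item $c\ne\sigma_r$ in every round is feasible, so $\mathrm{OPT}\ge k$. If the algorithm collects value $V$, then $(*)$ gives
$$5J\ge\mathbb E\|Ax\|\ge(J/2)\,\mathbb EV.$$
So $\mathbb EV\le10$, and the ratio is at least $k/10$.

**Facility location.** Take $q=k$. There is one client for each of the $k^4\lceil\log_2k\rceil$ coordinates, and clients arrive in order of rounds. The metric has a point $o$ and a point $z_i$ for each client $i$, all at mutual distance $1$. Every point is a site of cost $1/k$. Client $i$ appears at $z_i$ if coordinate $i$ is active, and at $o$ otherwise.

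Opening $o$ and all $z_i$ with $i\in W_\sigma$ shows that
$$\mathrm{OPT}\le(1+kJ)/k+5J\le7J.$$
There are $k^2J$ active clients. For each of them, the algorithm either pays $1/k$ to open $z_i$ or incurs $d_i=1$. By $(*)$, the second alternative adds $1/k$ in expectation to $\sum_{i\in W_\sigma}d_i$, which is at most $\|d\|$. So the algorithm's expected cost is at least $kJ$, and the ratio is at least $k/7$.

In each case, averaging gives a fixed $\sigma$ on which the algorithm has the stated ratio. For an arbitrary dimension, take the largest $k$ that fits and pad with coordinates that are never active. This proves Theorem 4. ∎

**Remark.** John's theorem approximates every monotone norm on $\mathbb R^m_+$ within a factor $\sqrt m$ by a weighted $\ell_2$ norm, for which greedy load balancing is $O(1)$-competitive (see [KMS24]). So the randomized ratio of load balancing under general monotone norms lies between $\Omega(m^{1/3})$ and $O(m^{1/2})$. We do not determine the exponent.
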